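# The exact order of the query complexity for testing isomorphism to a known graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many adjacency queries are needed to decide whether an unknown graph on $n$ vertices is isomorphic to a known graph or far from it. For every small fixed proximity parameter, the worst-case number is
$$\Theta\left(\frac{\sqrt n\,\log n}{\sqrt{\log\log n}}\right).$$
This improves both the lower bound $\Omega(\sqrt n)$ and the upper bound $\sqrt n(\log n)^{O(1)}$ of Fischer and Matsliah, and closes the gap between them.

The tester discards most sampled vertices after a few queries, and applies a corrected chi-square test to the others. The lower bound holds for all adaptive testers with two-sided error. It uses an inner-product graph in which a few vertices are heavily duplicated.

## 1 Introduction

A large network often has to be checked against a reference model although their vertices carry unrelated names. When reading the whole network is too costly, one may ask for a weaker guarantee: exact copies of the model should be accepted, and networks that differ from it substantially under every renaming should be rejected. The dense graph model of Goldreich, Goldwasser and Ron [6] makes this precise. We identify a graph with its adjacency function, which takes values in $\{0,1\}$.

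**Definition 1 (Distance between graphs).** The **distance** between two graphs $G$ and $H$ on $n$ vertices is
$$\operatorname{dist}(G,H)=\min_\pi\ \frac1{n^2}\,\#\{(y,y'):G(y,y')\ne H(\pi y,\pi y')\},$$
where $\pi$ ranges over the bijections from $V(G)$ to $V(H)$.

**Definition 2 (Tester).** An **$\varepsilon$-tester** for $H$ is a randomized algorithm that knows $H$ and adaptively queries entries of $G$. With probability at least $2/3$, it accepts if $G\cong H$ and rejects if $\operatorname{dist}(G,H)\ge\varepsilon$. We write $q(n,\varepsilon)$ for the least $q$ such that every graph on $n$ vertices has an $\varepsilon$-tester making at most $q$ queries.

Fischer [4] related the cost of this task to a measure of the complexity of $H$. Fischer and Matsliah [5] then studied the worst case, and proved for small fixed $\varepsilon$ that
$$\Omega(\sqrt n)\le q(n,\varepsilon)\le\sqrt n\,(\log n)^{O(1)}.$$
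Later work concerns neighbouring models: two unknown graphs [9], tolerant testing [3], quantum queries [2] and graphs of bounded degree [8]. To our knowledge, the order of $q(n,\varepsilon)$ has remained open. In particular, it was not known whether $O(\sqrt n)$ queries suffice, as $O(\sqrt n)$ samples do for testing identity to a known distribution on $n$ points [11, 15].

**Theorem 3.** *There is an absolute constant $c>0$ such that, for every $\varepsilon\in(0,1/400]$, there is a constant $C_\varepsilon$ for which*
$$c\,\frac{\sqrt n\,\log n}{\sqrt{\log\log n}}\ \le\ q(n,\varepsilon)\ \le\ C_\varepsilon\,\frac{\sqrt n\,\log n}{\sqrt{\log\log n}}$$
*for all large $n$. The upper bound holds for every fixed $\varepsilon\in(0,1)$.*

Here is an informal explanation of this order. As in [5], vertices are labelled by their adjacencies to about $\log n$ reference vertices. The position of these in $H$ amounts to $\log^2n$ unknown bits. After $T$ queries, this uncertainty can still hide a set of heavy labels of total mass about $\log^2n/T$. Among $T$ sampled vertices, such labels occur about $\log^2 n$ times, and they can mask the $T^2/n$ collisions that would reveal a difference between the graphs. Polynomial approximation reduces their effect by a factor $\log\log n$, and by no more. The balance is therefore $T^2/n\asymp\log^2n/\log\log n$.

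The proofs use several known ideas.

- Labels, and the reduction to distribution testing, come from [5].
- Learning a distribution and then applying a chi-square test is the scheme of Acharya, Daskalakis and Kamath [1]. Our learning step is the averaged Bayes predictor used by Yang and Barron [17].
- Chebyshev polynomials and moment matching are used as in the work of Raskhodnikova, Ron, Shpilka and Smith [14] and of Wu and Yang [16] on support size.
- Discarding most samples is reminiscent of distinguished points in collision search [10]. Paying for each bit read from a sample is the point of view of [7].

Section 2 reduces the comparison of graphs to a comparison of label distributions. Section 3 introduces the corrected chi-square test. The tester is described and analysed in Section 4, and Section 5 gives the lower bound. The longer proofs are in the Appendix.

Throughout, $\log$ is the natural logarithm, $n$ is large, and
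$$d=\lfloor\log_2(n/3)\rfloor,\qquad T_0=\frac{\sqrt n\,d}{\sqrt{\log d}}.$$
Thus $\log n\le d\le2\log n$. Total variation distance is denoted by $\operatorname{TV}$. Asymptotic estimates are uniform in the graphs and in the algorithms. In the upper bound, constants may depend on $\varepsilon$.

## 2 Labels to discriminate between graphs

Put $\gamma=\varepsilon/60$ and $s=\lceil2d/\gamma^2\rceil$. We equip $\{0,1\}^s$ with the normalized Hamming distance, whose closed balls are written $B(a,r)$.

**Definition 4 (Labels).** The **core** is a sequence $z_1,\dots,z_s$ of independent uniform vertices of $G$. The **label** of $y\in V(G)$ is $(G(y,z_j))_{j\le s}$, and $Q$ is the law of the label of a uniform vertex.

A **placement** is a sequence $\theta\in V(H)^s$. It gives each $x\in V(H)$ the label $(H(x,\theta_j))_{j\le s}$. The law of this label for uniform $x$ is $P_\theta$.

We distinguish labels according to the mass around them.

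**Definition 5 (Cells).** A label $a$ in the support of $P_\theta$ is **crowded** if $P_\theta(B(a,\gamma))\ge1/d$, and **sparse** otherwise. The set of sparse labels is $U_\theta$.

Choose a maximal family of crowded labels at mutual distances greater than $2\gamma$. Assign each crowded label to a member of this family within distance $2\gamma$. The resulting classes are the **crowded cells**. Each sparse label forms a cell by itself, and the strings outside the support form one last cell.

The balls of radius $\gamma$ around the chosen labels are disjoint. Hence there are at most $d$ crowded cells, and each has diameter at most $4\gamma$.

For $y\in V(G)$, let $\tilde y$ be a uniform vertex of $H$ among those whose label is in the same cell as the label of $y$. For the last cell, take $\tilde y$ uniform in $V(H)$. With $y$ uniform and $(y',\tilde y')$ an independent copy of $(y,\tilde y)$, define
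$$M_\theta=\Pr[G(y,y')\ne H(\tilde y,\tilde y')],$$
$$\Gamma_\theta=\sum_{\text{crowded cells }\mathcal C}(P_\theta(\mathcal C)-Q(\mathcal C))_+,\qquad \Delta_\theta=\sum_{a\in U_\theta}(P_\theta(a)-Q(a))_+.$$

**Proposition 6.**

1. *For every core and every placement, $\operatorname{dist}(G,H)\le3M_\theta+6\Gamma_\theta+6\Delta_\theta$.*
2. *If $G\cong H$, then with probability $1-o(1)$ there is a placement $\theta^*$ with $P_{\theta^*}=Q$ and $M_{\theta^*}\le10\gamma$.*

**Proof.** The laws induced by $P_\theta$ and $Q$ on cells are at total variation distance $\Gamma_\theta+\Delta_\theta$. We can therefore change $\tilde y$, with at most this probability, so that it becomes uniform. This gives a coupling of the two uniform measures whose probability of disagreement on a pair is $\delta\le M_\theta+2\Gamma_\theta+2\Delta_\theta$.

We round this coupling as in Pikhurko [13]. By Birkhoff's theorem, it is the law of $(y,\sigma y)$ for a random bijection $\sigma$ independent of $y$. Let $\tau,\rho$ be independent copies of $\sigma$, and put $H_{\sigma\tau}(y,y')=H(\sigma y,\tau y')$. In normalized $\ell^1$ norm, $\mathbb E\|G-H_{\sigma\tau}\|=\delta$. Permuting rows gives $\|H_{\sigma\tau}-H_{\sigma\sigma}\|=\|H_{\rho\tau}-H_{\rho\sigma}\|$. Hence
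$$\|G-H_{\sigma\sigma}\|\le\|G-H_{\sigma\tau}\|+\|G-H_{\rho\tau}\|+\|G-H_{\rho\sigma}\|.$$
Taking expectations proves the first assertion.

For the second, identify $G$ with $H$ and take the core as $\theta^*$. By Hoeffding's inequality, with probability at least $1-n^2e^{-2\gamma^2s}=1-o(1)$, any two vertices with labels at distance at most $4\gamma$ have rows differing in at most $5\gamma n$ entries. Now replace $y$ by $\tilde y$, and then $y'$ by $\tilde y'$. In each replacement the other vertex is uniform and independent of the two being exchanged. The adjacency thus changes with probability at most $5\gamma$ each time. ∎

The quantities $M_\theta$ and $\Gamma_\theta$ are cheap to estimate, even for all placements at once. The difficulty lies in $\Delta_\theta$.

## 3 A chi-square test that tolerates a few heavy labels

If $X$ is Poisson with mean $x$, the usual collision count $X(X-1)$ has mean $x^2$. We need a substitute that behaves in the same way for very small $x$ and gives little weight to larger $x$.

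Let $m$ be the largest odd integer not exceeding $(\log d)/30$, and put $K=4^{m+1}\le4d^{1/20}$.

**Lemma 7.** *There is a function $\psi$ on the nonnegative integers, with $\psi(0)=\psi(1)=0$ and $|\psi|\le K$, such that $g(x)=\mathbb E\,\psi(\operatorname{Poi}(x))$ satisfies, for all $x\ge0$,*
$$0\le g(x)\le\frac{4x}m,\qquad |g(x)-x^2|\le Kx^3.$$

**Proof.** See Appendix A.1. ∎

Let $T=CT_0$, where $C\ge1$ is a constant. Consider a finite set $I$ and known weights satisfying
$$p_a\ge1/n\quad(a\in I),\qquad \sum_{a\in I}p_a\le4/d.\tag{1}$$
We observe independent counts $X_a\sim\operatorname{Poi}(Tq_a)$, where the $q_a\ge0$ are unknown and have sum at most one. Call $a$ **small** if $p_a\le n^{-9/10}$, and **large** otherwise. Define
$$Z=\sum_{a\text{ small}}\frac{\psi(X_a)}{T^2p_a}+\sum_{a\text{ large}}\frac{X_a(X_a-1)}{T^2p_a}+\sum_{a\in I}\left(p_a-\frac{2X_a}T\right),$$
$$W=\sum_{a\text{ small}}\frac{X_a\mathbf 1_{X_a\ge2}}{T^2p_a}.$$
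The **corrected test** rejects if $Z>\gamma^2/(32d)$ or $W>d^{-3/4}$.

**Proposition 8.** *For every constant $A$, there is a constant $C$ for which the following statements hold.*

1. *If $\sum_I(p_a-q_a)_+\ge\gamma/(2d)$, the corrected test rejects with probability $1-o(1)$.*
2. *Let $E=\{a\in I:q_a>n^{1/20}p_a\}$. If $\sum_I|p_a-q_a|\le5n^{-1/5}$ and $\sum_Eq_a\le Ad/T_0$, it accepts with probability $1-o(1)$.*

**Proof.** See Appendix A.2. ∎

## 4 An algorithm to compare an unknown graph with a known one

### 4.1 The algorithm

Two ingredients remain to be defined.

The first is an estimate of $Q$. Put the uniform prior on placements, and observe $t=\lceil T_0/d\rceil$ independent labels of law $Q$. Let $P^{(j)}$ be the posterior mean of $P_\theta$ after $j$ observations. The **averaged predictor** is
$$\bar P=\frac1t\sum_{j=0}^{t-1}P^{(j)}.$$
If no placement gives positive probability to the observations, the algorithm rejects.

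The second avoids reading most labels in full. Fix a placement, write $P=P_\theta$ and $U=U_\theta$, and assume $P(U)\ge\gamma$. Order the $s$ coordinates uniformly at random, and order $\{0,1\}^s$ lexicographically. On a circle of length $P(U)$, give the strings consecutive arcs of lengths $P(a)\mathbf 1_{a\in U}$. Choose a uniformly positioned arc of length $1/d$. The **window** $\mathcal W$ consists of the strings whose arcs meet it.

A window is a cyclic lexicographic interval. To **sieve** a vertex, we read its label in the chosen order until it has been compared with both ends of $\mathcal W$. We finish reading it only if it belongs to $\mathcal W$.

> **Test procedure.**
>
> **Step 1.** Draw the core and $\lceil n^{1/3}\rceil$ independent uniform pairs of vertices. Read the labels and the adjacency of each pair. For every placement, compute the empirical versions $\hat M_\theta$ and $\hat\Gamma_\theta$ of $M_\theta$ and $\Gamma_\theta$. Call $\theta$ *admissible* if $\hat M_\theta\le11\gamma$ and $\hat\Gamma_\theta\le\gamma$.
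>
> **Step 2.** Read $t$ new labels and compute $\bar P$. Choose an admissible $\theta$ with $\operatorname{TV}(P_\theta,\bar P)\le n^{-1/5}$, and reject if there is none. Put $P=P_\theta$, $U=U_\theta$ and $p_a=\max(P(a),\bar P(a))$ for $a\in U$. If $P(U)<\gamma$, accept.
>
> **Step 3.** Repeat the following $R=\lceil20/\gamma\rceil$ times. Draw a window $\mathcal W$, sieve $\operatorname{Poi}(T)$ independent uniform vertices, and apply the corrected test to the counts on $I=\mathcal W\cap U$. Reject if one of these tests rejects, or as soon as this step has used $C'T_0$ queries. Otherwise accept.

The constants $C$ and $C'$ are chosen below. Steps 1 and 2 use $O(s(n^{1/3}+t))=O(T_0)$ queries, so the procedure always uses $O(T_0)$ queries.

### 4.2 Validity of the procedure

**Lemma 9.** *Every string belongs to $\mathcal W$ with probability at most $2/(\gamma d)$. Every element of $U$ belongs to it with probability at least $1/d$, and always $P(\mathcal W\cap U)\le3/d$.*

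*If $\operatorname{TV}(P,Q)\le2n^{-1/5}$, sieving a uniform vertex takes $O(1)$ queries in expectation over the vertex and the window.*

**Proof.** The arc of each string has length less than $1/d$. An arc of length $u$ is met with probability $(u+1/d)/P(U)$. This gives the first three assertions.

Given the order of the coordinates, each end $a$ of $\mathcal W$ has law $P(\cdot\mid U)$. It is therefore independent of that order. For a label outside $B(a,\gamma)$, the first disagreement with $a$ is found after at most $1/\gamma$ queries in expectation. Since $a$ is sparse, $Q(B(a,\gamma))\le1/d+2n^{-1/5}$. The expected cost is thus at most
$$\frac2\gamma+2s\left(\frac1d+2n^{-1/5}\right)+\frac{2s}{\gamma d}=O(1).\qquad∎$$

Positive values of $P$ are at least $1/n$, and $\sum_U(p_a-P(a))\le n^{-1/5}$. Condition (1) therefore holds in every round of Step 3. Given the window, the counts are independent Poisson variables, with $q_a=Q(a)$.

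There are $n^s=e^{O(d^2)}$ placements. By Hoeffding's inequality, with probability $1-o(1)$, Step 1 estimates every $M_\theta$, and the $Q$-mass of every crowded cell of every placement, to within $\gamma/d$. We then say that Step 1 is **accurate**.

#### 4.2.1 The case of isomorphic graphs

**Lemma 10.** *Assume that $Q=P_{\theta^*}$ for some placement. There is a constant $A_0$, depending only on $\varepsilon$, such that with probability at least $0.95$,*
$$\operatorname{TV}(Q,\bar P)\le n^{-1/5},\qquad Q\{a:Q(a)>n^{1/20}\bar P(a)\}\le\frac{A_0d^2}{T_0}.$$

**Proof.** The uniform mixture of the laws $P_\theta^{\otimes t}$ is at least $n^{-s}Q^{\otimes t}$. By the chain rule for relative entropy,
$$\sum_{j<t}\mathbb E\operatorname{KL}(Q\|P^{(j)})\le s\log n.$$
Convexity and Markov's inequality give $\operatorname{KL}(Q\|\bar P)\le20s\log n/t=O(d^3/T_0)$ with probability at least $0.95$. Pinsker's inequality yields the first bound.

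The relative entropy is the sum of the nonnegative terms $Q(a)\log(Q(a)/\bar P(a))-Q(a)+\bar P(a)$. When $Q(a)>n^{1/20}\bar P(a)$, this term is at least $Q(a)(\frac1{20}\log n-1)$. The second bound follows. ∎

**Proposition 11.** *For suitable constants $C$ and $C'$, the procedure accepts any $G\cong H$ with probability at least $0.85-o(1)$.*

**Proof.** Condition on the accuracy of Step 1 and on the events of Proposition 6(2) and Lemma 10. The placement $\theta^*$ is admissible and close to $\bar P$, so Step 2 does not reject. The chosen $P$ satisfies $\operatorname{TV}(P,Q)\le2n^{-1/5}$. Consequently $\sum_U|p_a-Q(a)|\le5n^{-1/5}$.

Since $p_a\ge\bar P(a)$, the labels $a\in U$ with $Q(a)>n^{1/20}p_a$ have total $Q$-mass at most $A_0d^2/T_0$. Put $A=40RA_0/\gamma$. By Lemma 9 and Markov's inequality, with probability at least $0.95$ their mass in each of the $R$ windows is at most $Ad/T_0$. Choose $C$ according to Proposition 8. All the corrected tests then accept, except with probability $o(1)$.

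Without the query limit, Step 3 has expected cost $O(T_0)$ by Lemma 9. For $C'$ large enough, it reaches the limit with probability at most $0.05$. ∎

#### 4.2.2 The case of distant graphs

**Proposition 12.** *If $\operatorname{dist}(G,H)\ge\varepsilon$, the procedure rejects with probability at least $0.9$.*

**Proof.** Assume that Step 1 is accurate and that Step 2 chooses $\theta$. Then $M_\theta\le12\gamma$ and $\Gamma_\theta\le2\gamma$. Proposition 6 gives $60\gamma\le48\gamma+6\Delta_\theta$. In particular $P(U)\ge\Delta_\theta>\gamma$, so Step 3 is reached.

By Lemma 9, the variable $\sum_{a\in I}(P(a)-Q(a))_+$ has mean at least $\gamma/d$ and never exceeds $3/d$. It is therefore at least $\gamma/(2d)$ with probability at least $\gamma/6$. Since $p_a\ge P(a)$, Proposition 8 shows that each round rejects with probability at least $\gamma/7$. The rounds are independent and $(1-\gamma/7)^R<0.06$. The query limit can only cause further rejections. ∎

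Propositions 11 and 12 prove the upper bound of Theorem 3.

## 5 A graph for which no tester does better

In this section and in Appendix B, we use the parameters
$$N=2^d,\qquad T=\left\lfloor\frac{10^{-4}\sqrt N\,d}{\sqrt{\log d}}\right\rfloor,\qquad p=\frac{2T}N,\qquad k=\frac{T^2}N,$$
$$L=\lceil10\log d\rceil,\qquad h=\lfloor d/20\rfloor,\qquad D=\lfloor d/2\rfloor.$$
Note that $3N\le n<6N$. We construct a graph that cannot be tested with $T$ queries.

### 5.1 The construction

Write $\pi_j(x)=e^{-x}x^j/j!$. The first lemma shows that a change in the heavy labels can imitate $k$ additional double occurrences, with almost no effect on higher multiplicities.

**Lemma 13.** *There are points $\zeta_0,\dots,\zeta_L\in[1/(10L),L/10]$ and real numbers $\sigma_0,\dots,\sigma_L$ such that*
$$\sum_i|\sigma_i|\zeta_i^2\le10k,\qquad \sum_{j\ge2}\Big|\sum_i\sigma_i\pi_j(\zeta_i)-k\mathbf 1_{j=2}\Big|=o(1).$$

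**Proof.** See Appendix B.1. ∎

Put $R_i=\lceil(\sigma_i)_+\rceil$ and $R_i'=R_i-\sigma_i\ge0$. Let $x_1,\dots,x_r$ be the list in which each $\zeta_i$ appears $R_i$ times. Set
$$m_j=\lceil x_j/p\rceil,\qquad \beta_j=2x_j/h,\qquad \Lambda=\sum_j\beta_j.$$
Lemma 13 gives $r=O(kL^2)$, $\sum_jx_j\le100kL+O(L^2)$ and $\sum_jx_j^2\le10k+O(L^3)$. Therefore
$$r\le d^3,\qquad \Lambda\le D/100,\qquad \sum_j\beta_j^2=o(1).\tag{2}$$
Each $m_j$ is within a factor $d^{O(1)}$ of $\sqrt N$.

We next choose the positions of the heavy labels. Let $\ell$ be the largest odd integer not exceeding $D/4$. For vectors $v_1,\dots,v_r\in\mathbb F_2^D$ and $J\subseteq[r]$, put
$$\beta_J=\prod_{j\in J}\beta_j,\qquad \operatorname{def}(J)=|J|-\operatorname{rank}(v_j:j\in J).$$
For $I\subseteq[r]$, define
$$\operatorname{Err}(I)=\sum_{J\subseteq[r]\setminus I,\ |J|\le\ell}\beta_J\,h^{\operatorname{def}(I\cup J)}\,\mathbf 1_{\operatorname{def}(I\cup J)>0}.$$

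**Lemma 14.** *The vectors can be chosen so that $\sum_{|I|\le\ell}\beta_I\operatorname{Err}(I)\le e^{2\Lambda}2^{-D/3}$.*

**Proof.** Choose them independently and uniformly. In a list of at most $D/2$ vectors, each lies in the span of its predecessors with conditional probability at most $2^{-D/2}$. Such a list therefore has deficiency at least $i$ with probability at most $(D2^{-D/2})^i$. Hence
$$\mathbb E\big[h^{\operatorname{def}}\mathbf 1_{\operatorname{def}>0}\big]\le\sum_{i\ge1}(hD2^{-D/2})^i\le2^{-D/3}.$$
Since $\sum_J\beta_J\le e^\Lambda$, the required bound holds in expectation. ∎

Fix such vectors. To a list of labels in $\mathbb F_2^d$ we associate a graph on $n$ vertices as follows. There is one left vertex for each entry of the list, and one right vertex for each $u\in\mathbb F_2^d$. A left vertex with label $a$ is adjacent to $u$ when $\langle a,u\rangle=1$. All remaining vertices are isolated.

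The **known graph** $H$ is associated with the list containing one **ordinary** copy of each label and, for each $j$, a **block** of $m_j$ further copies of $(v_j,0)$. It has $n_L=N+\sum_jm_j=N+o(N)$ left vertices.

### 5.2 Three experiments that a tester cannot distinguish

We consider three random populations of labelled elements.

- **(Y)** Take one ordinary copy of each label. Draw a uniform linear map $\phi:\mathbb F_2^D\to\mathbb F_2^d$. For each $j$, add a block of size $m_j$ with label $\phi(v_j)$.
- **(P)** Take one ordinary copy of each label. For each $j$, add $\xi_j\sim\operatorname{Poi}(1)$ blocks of size $m_j$.
- **(N)** Take two ordinary copies of each label. For each $i$, add $\operatorname{Poi}(R_i')$ blocks of size $2\lceil\zeta_i/p\rceil$.

In (P) and (N), the numbers of blocks are independent, and every block receives an independent uniform label. In (Y) and (N), the unknown graph $G$ is associated with a uniformly ordered sample of $n_L$ elements, drawn without replacement. Experiment (P) is only an intermediate step.

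**Proposition 15.** *With probability $1-o(1)$, we have $G\cong H$ in (Y) and $\operatorname{dist}(G,H)\ge1/360$ in (N).*

**Proof.** In (Y), the map $\phi$ is injective with probability at least $1-2^{D-d}$. It then extends to an invertible map $\Phi$ of $\mathbb F_2^d$. Applying $\Phi$ on the left and its inverse transpose on the right gives an isomorphism.

In (N), the population has size $2N+o(N)$ with probability $1-o(1)$. Given such a population, the number of labels whose two ordinary copies are both selected has mean $(1/4+o(1))N$ and variance $o(N^2)$. Thus, with probability $1-o(1)$, the graph $G$ contains $(1/4-o(1))N$ disjoint pairs of vertices with equal rows and degree $N/2$.

Fix any bijection to $H$. At least $N/5$ of these pairs have both images outside the blocks. If one image is isolated, its row contributes $N/2$ disagreements. Otherwise the rows of the two images differ in at least $N/2$ positions, so the pair again contributes at least $N/2$ disagreements. The distance is therefore at least $N^2/(10n^2)\ge1/360$. ∎

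Only queries between a left and a right vertex carry information. By exchangeability, an algorithm with $T$ queries can be viewed as follows. A sequence of $T$ elements is drawn without replacement from the population, with labels $a_1,\dots,a_T$. The algorithm then adaptively asks for at most $T$ parities $\langle a_i,u\rangle$. This description also applies to (P).

**Proposition 16.** *The laws of $(a_1,\dots,a_T)$ in (P) and (N) are at total variation distance $o(1)$.*

**Proof.** See Appendix B.2. ∎

**Proposition 17.** *For every algorithm making at most $T$ parity queries, the acceptance probabilities in (Y) and (P) differ by $o(1)$.*

**Proof.** See Appendix B.3. The main point is that the samples queried many times meet only a small fraction of $d$ blocks. This is too few to detect the linear relations among the block labels. ∎

By Propositions 16 and 17, an algorithm with $T$ queries accepts in (Y) and (N) with probabilities differing by $o(1)$. By Proposition 15, it is not a $1/400$-tester for $H$. Since $N>n/6$, this proves the lower bound of Theorem 3.

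## 6 Concluding remarks and open questions

Testing isomorphism to a known graph costs more than testing identity to a known distribution on $n$ points, by a factor of order $\log n/\sqrt{\log\log n}$. Our analysis treats $\varepsilon$ as a constant, and the optimal joint dependence on $n$ and $\varepsilon$ remains to be found. The sieve is adaptive, so it is also natural to ask how many more queries a non-adaptive tester needs. Finally, we have counted queries only. The procedure enumerates $n^{O(\log n)}$ placements, and we do not address its best possible running time.

# Appendix

## A The corrected chi-square test

We write $\mathsf T_m$ for the Chebyshev polynomial of the first kind of degree $m$.

### A.1 The substitute for the collision count

**Proof of Lemma 7.** Define $\psi$ by the polynomial identity
$$\sum_{j\ge0}\psi(j)\frac{x^j}{j!}=\frac{2x}m\left(1-\mathsf T_m\Big(1-\frac x{2m}\Big)\right).$$
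The function $g$ is $e^{-x}$ times this polynomial. The classical expansion
$$\mathsf T_m\Big(1-\frac x{2m}\Big)=\sum_{i=0}^m\frac m{m+i}\binom{m+i}{2i}\Big(-\frac xm\Big)^i$$
shows that $\psi$ is supported on $\{2,\dots,m+1\}$ and that $\psi(2)=2$. On this set, $|\psi(j)|\le2\cdot4^m\,j!/m^j\le K$.

For $0\le x\le4m$, the Chebyshev value lies in $[-1,1]$. For $x>4m$, it is negative because $m$ is odd, and its absolute value is at most $(x/m)^m\le e^x$. In both cases $0\le g(x)\le4x/m$. Finally,
$$|g(x)-x^2|\le x^2(1-e^{-x})+K\Pr[\operatorname{Poi}(x)\ge3]\le x^3+Kx^3/6\le Kx^3.\qquad∎$$

### A.2 The behaviour of the two statistics

**Proof of Proposition 8.** Put
$$x_a=Tq_a,\qquad b_a=\frac1{T^2p_a}\le b:=\frac n{T^2}=\frac{\log d}{C^2d^2},$$
$$\chi(J)=\sum_{a\in J}\frac{(q_a-p_a)^2}{p_a},\qquad S=\sum_{a\text{ small}}b_a\min(x_a,x_a^2).$$
We write $o_P(u)$ for a variable whose ratio to $u$ tends to zero in probability. All such estimates below follow from Chebyshev's inequality and are uniform.

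*The statistic $W$.* For $X\sim\operatorname{Poi}(x)$, the variable $X\mathbf 1_{X\ge2}$ has mean $x(1-e^{-x})$. Its square is at most $2X(X-1)$, and it equals $X-\mathbf 1_{X=1}$. Its variance is therefore at most $4\min(x,x^2)$. Thus
$$S/2\le\mathbb EW\le S,\qquad \operatorname{Var}W\le4bS.$$
If $S>4d^{-3/4}$, the test rejects with probability at least $1-64b/S=1-o(1)$.

We next show that, if $S\le4d^{-3/4}$ and $F=\{a\text{ small}:x_a>n^{-1/4}\}$, then
$$Z=(1+o_P(1))\,\chi(I\setminus F)+\sum_{a\in F}b_ag(x_a)+o_P(1/d).\tag{3}$$

*The small labels.* Since $\psi$ vanishes at $0$ and $1$,
$$\operatorname{Var}\sum_{a\text{ small}}b_a\psi(X_a)\le bK^2S=o(d^{-2}).$$
The linear term has variance at most $4/T$. The contribution of the small labels to $Z$ is therefore
$$\sum_{a\text{ small}}\big(b_ag(x_a)-2q_a+p_a\big)+o_P(1/d).$$
Outside $F$, replacing $b_ag(x_a)$ by $b_ax_a^2=q_a^2/p_a$ changes this sum by at most $Kn^{-1/4}S$. On $F$ we have $q_a>n^{-1/4}/T\ge p_a$, and
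$$b_a\min(x_a,x_a^2)\ge\frac{n^{9/10}}{T^2}\,n^{-1/4}\,Tq_a.$$
Hence $\sum_Fp_a\le\sum_Fq_a\le STn^{-13/20}=o(1/d)$. This accounts for the small labels in (3).

*The large labels.* The term of $Z$ associated with a large label has mean $(q_a-p_a)^2/p_a$ and variance
$$\frac{4q_a(q_a-p_a)^2}{Tp_a^2}+\frac{2q_a^2}{T^2p_a^2}.$$
Let $\chi_*$ be the sum of these means. For large labels, $q_a/p_a\le1+n^{9/20}\sqrt{\chi_*}$ and $\sum q_a^2/p_a\le2\chi_*+2$. Since $T\ge\sqrt n$, the total variance is $O(n^{-1/20}(1+\chi_*)^2)$. This completes the proof of (3).

*The first assertion.* We may assume $S\le4d^{-3/4}$. Since $q_a\ge p_a$ on $F$, the Cauchy–Schwarz inequality and (1) give
$$\chi(I\setminus F)\ge\frac{(\gamma/(2d))^2}{4/d}=\frac{\gamma^2}{16d}.$$
As $g\ge0$, equation (3) shows that the test rejects with probability $1-o(1)$.

*The second assertion.* The hypotheses give
$$\chi(I\setminus E)\le5n^{1/20-1/5},\qquad \sum_{a\in E}b_ax_a\le\frac nT\cdot\frac{Ad}{T_0}=\frac{A\log d}{Cd}.\tag{4}$$
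Also $\sum_{I\setminus E}q_a^2/p_a\le8/d+2\chi(I\setminus E)$. Thus $S=O(\log d/d)$. Equation (3) applies, and $W\le d^{-3/4}$ with probability $1-o(1)$ by Markov's inequality.

A small label outside $E$ has $x_a\le Tn^{-17/20}<n^{-1/4}$, so $F\subseteq E$. The large labels of $E$ contribute at most $n^{9/10}(Ad/T_0)^2$ to $\chi$. The small labels of $E\setminus F$ contribute at most $n^{-1/4}\sum_Eb_ax_a$. Together with (4), this gives $\chi(I\setminus F)=o(1/d)$.

Finally, Lemma 7 and $m\ge(\log d)/60$ give
$$\sum_{a\in F}b_ag(x_a)\le\frac4m\cdot\frac{A\log d}{Cd}\le\frac{240A}{Cd}.$$
Choose $C\ge1$ with $240A/C\le\gamma^2/64$. By (3), the test accepts with probability $1-o(1)$. ∎

## B The lower bound

### B.1 Matching the occurrence counts

**Proof of Lemma 13.** Let $\zeta_0,\dots,\zeta_L$ be the extremal points of $\mathsf T_L$ on $[-1,1]$, mapped affinely to $[1/(10L),L/10]$. Let $\nu_i$ be the value at $0$ of the corresponding Lagrange basis polynomial. Then $\sum_i\nu_if(\zeta_i)=f(0)$ for every polynomial $f$ of degree at most $L$.

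The signs of the $\nu_i$ alternate. Applying this identity to the rescaled Chebyshev polynomial gives
$$\sum_i|\nu_i|=\mathsf T_L\Big(\frac{L^2+1}{L^2-1}\Big)=\frac12\left[\Big(\frac{L+1}{L-1}\Big)^L+\Big(\frac{L-1}{L+1}\Big)^L\right]\le5.$$
Set $\sigma_i=2k\nu_i/\zeta_i^2$. The first bound follows.

For $j\ge2$, the function $\pi_j(x)/x^2$ takes the value $\frac12\mathbf 1_{j=2}$ at zero. The interpolation identity is exact on its Taylor terms of degree at most $L$. Summed over $j$, the absolute values of the Taylor coefficients of degree $u$ are at most $2^u/u!$. The total error is therefore at most
$$10k\sum_{u>L}\frac{(L/5)^u}{u!}\le10k\sum_{u>L}(e/5)^u=o(1).\qquad∎$$

### B.2 Comparison of (P) and (N)

**Proof of Proposition 16.** Retain each element independently, with probability $p$ in (P) and $p/2$ in (N). The ordinary elements alone contribute $2T$ retained elements on average. Thus at least $T$ elements are retained with probability $1-o(1)$, whatever the blocks. Taking the first $T$ of them in random order produces the required sample. It is therefore enough to compare the vectors of retained label counts.

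A block associated with $\zeta_i$ contributes a binomial count at total variation distance $O(Lp)$ from $\operatorname{Poi}(\zeta_i)$. The expected number of blocks is $d^{O(1)}$. We may thus replace all these counts by Poisson counts, at total cost $o(1)$.

By Poisson splitting, the counts of the $N$ labels are independent and identically distributed in each experiment. Let $\mu$ and $\mu'$ be their laws in (P) and (N), and put
$$\lambda_j=\sum_iR_i\pi_j(\zeta_i),\qquad \lambda_j'=\sum_iR_i'\pi_j(\zeta_i).$$
A given label carries two blocks, or a block and a retained ordinary element, with probability $o(1/N)$. Since $p^2/4=k/N$, the following identities hold up to $\ell^1$ errors $o(1/N)$:
$$\mu=(1-p)\delta_0+p\delta_1+\frac1N\sum_{j\ge1}\lambda_j(\delta_j-\delta_0),$$
$$\mu'=(1-p)\delta_0+p\delta_1+\frac kN(\delta_2-2\delta_1+\delta_0)+\frac1N\sum_{j\ge1}\lambda_j'(\delta_j-\delta_0).$$

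Lemma 13 gives $\sum_{j\ge2}|\mu(j)-\mu'(j)|=o(1/N)$. For $j\in\{0,1\}$, we have $|\mu(j)-\mu'(j)|\le d^{O(1)}/N$ and $\mu(j)\ge p/2$. Hence
$$\sum_j\big(\sqrt{\mu(j)}-\sqrt{\mu'(j)}\big)^2\le o(1/N)+\frac{d^{O(1)}}{N^2p}=o(1/N).$$
Squared Hellinger distance is subadditive under products. The two count vectors are therefore at total variation distance $o(1)$. ∎

### B.3 Comparison of (Y) and (P)

We prove Proposition 17 by comparing the probabilities of individual transcripts, as in the H-coefficient method [12]. It suffices to treat deterministic algorithms.

#### B.3.1 The probability of a transcript

Let $A_i$ be the affine subspace of labels consistent with the answers received about sample $i$. We record more information than the algorithm sees. When $A_i$ reaches codimension $h$, an additional step **opens** the sample. This step records its label and the block it belongs to, if any. At most $T/h$ samples are opened. The others, including those never queried, are **closed**.

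A **transcript** is the record of answers and openings up to some step. For a transcript $\tau$, define
$$f_i(a)=\frac N{|A_i|}\mathbf 1_{a\in A_i}\quad(i\text{ closed}),\qquad e_\tau(a)=T-\sum_{i\text{ closed}}f_i(a).$$
We have $f_i\le N^{1/20}$ and $e_\tau\le T$. Each $f_i$ has mean one on $\mathbb F_2^d$, so the mean of $e_\tau$ is the number of opened samples.

For a block $B$, write $m_B$ for its size, $\alpha_B$ for its label, and $w_B=m_B/N$. We also put $w_j=m_j/N$, so that $w_jT\le x_j$.

**Lemma 18.** *Fix a population in (Y) or (P) with at most $d^4$ blocks. Let $\tau$ be a transcript in which at most $d^4$ opened samples belong to blocks. Denote the recorded blocks and labels of these samples by $B_i$ and $a_i$. Then, uniformly,*
$$\Pr(\tau)=(1+o(1))\,c(\tau)\prod_i\big(m_{B_i}\mathbf 1_{\alpha_{B_i}=a_i}\big)\exp\Big(-\sum_Bw_Be_\tau(\alpha_B)\Big),$$
*where $c(\tau)$ depends neither on the population nor on the names of the recorded blocks.*

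**Proof.** Put $M=\sum_Bm_B\le\sqrt N\,d^{O(1)}$. The probability is the number of injective assignments of population elements to the $T$ samples that agree with $\tau$, divided by the falling factorial
$$(N+M)_T=(1+o(1))\,(N)_T\,e^{TM/N}.$$

If two opened ordinary samples have the same label, take $c(\tau)=0$. Otherwise these samples have exactly one assignment. The opened samples in blocks have $(1+o(1))\prod_im_{B_i}\mathbf 1_{\alpha_{B_i}=a_i}$ assignments, because there are at most $d^4$ of them and every block has size at least $N^{0.49}$.

It remains to assign the closed samples. We sum over the set $J$ of those assigned to blocks. Let $\mathcal K(J)$ be the number of ways to assign the other closed samples to unused ordinary elements. Extending such an assignment one sample at a time shows that
$$\prod_{i\in J}(|A_i|-T)\le\frac{\mathcal K(\emptyset)}{\mathcal K(J)}\le\prod_{i\in J}|A_i|.$$
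Let $M_i$ be the number of block elements with label in $A_i$. It is either zero or at least $N^{0.49}$. The number of assignments of $J$ to unused block elements lies between $\prod_J(M_i-|J|-d^4)_+$ and $\prod_JM_i$.

Set $z_i=M_i/|A_i|=\sum_Bw_Bf_i(\alpha_B)$. Then
$$z_i\le N^{-0.44},\qquad T/|A_i|\le N^{-0.44},\qquad \sum_iz_i\le N^{0.06}.$$
The number of assignments of the closed samples is therefore at most
$$\mathcal K(\emptyset)\prod_i\big(1+z_i(1+2N^{-0.44})\big)=(1+o(1))\,\mathcal K(\emptyset)\,e^{\sum_iz_i}.$$

For a lower bound, keep only the sets with $|J|\le N^{0.1}$. Each contributes at least $(1-o(1))\mathcal K(\emptyset)\prod_Jz_i$. Under the probability weights proportional to $\prod_Jz_i$, the mean of $|J|$ is at most $\sum_iz_i$. By Markov's inequality, the sets kept carry a fraction $1-o(1)$ of $\prod_i(1+z_i)$. The lower bound thus matches the upper bound.

Finally, $\sum_iz_i-TM/N=-\sum_Bw_Be_\tau(\alpha_B)$. The lemma follows with $c(\tau)=\mathcal K(\emptyset)/(N)_T$. ∎

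#### B.3.2 Typical transcripts in (P)

Call a transcript **regular** if at most $d^4$ opened samples belong to blocks and $e_\tau\ge-N^{0.4}$ everywhere. Let $\mathcal G$ be the event that there are at most $d^4$ blocks and that the transcript is regular at every step.

**Lemma 19.** *In (P), the event $\mathcal G$ has probability $1-o(1)$.*

**Proof.** The expected number of blocks is $r\le d^3$. The expected number of samples in blocks is at most $\sum_jw_jT=O(d^2)$. Both counting conditions follow from Markov's inequality.

Fix a population with at most $d^4$ blocks. Given the transcript and the other samples, a closed sample is uniform among the remaining elements with label in $A_i$. A query whose answer is not already determined splits $A_i$ into two halves. Each contains $|A_i|/2+O(T+M)$ remaining elements. Each answer thus has probability $1/2+O(N^{-0.44})$.

For a fixed label $a$, consider $\Sigma(a)=\sum_{i=1}^Tf_i(a)$, where $f_i$ is frozen when sample $i$ is opened. Initially $\Sigma(a)=T$. A query as above changes $\Sigma(a)$ by $\pm f_i(a)$. The increments are therefore at most $N^{1/20}$ in absolute value, and their conditional means sum to $O(N^{0.12})$.

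By the Azuma–Hoeffding inequality, $\Sigma(a)$ exceeds $T+N^{0.4}$ at a given step with probability at most $\exp(-N^{0.1})$. Take a union bound over labels and steps, and use $e_\tau(a)\ge T-\Sigma(a)$. ∎

For a regular transcript, define
$$\varphi_j(a)=1-\exp\big(-w_j\,e_\tau(a)_+\big),$$
and let $\bar\varphi_j$ be its mean over $\mathbb F_2^d$. Then
$$0\le\varphi_j\le\min(1,h\beta_j),\qquad \bar\varphi_j\le w_j(T/h+N^{0.4})\le\beta_j.\tag{5}$$
Since $N^{0.4}M/N=o(1)$, the exponential in Lemma 18 equals
$$(1+o(1))\prod_B\big(1-\varphi_{j(B)}(\alpha_B)\big),\tag{6}$$
where $j(B)\in[r]$ is the index of the block.

We say that a block is **hit** when one of its elements is opened.

**Lemma 20.** *In (P), condition on the numbers $\xi_j$. For every set $\mathcal B$ of blocks, the probability that $\mathcal G$ holds and all blocks of $\mathcal B$ are hit is at most $\prod_{B\in\mathcal B}\beta_{j(B)}$.*

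**Proof.** We may assume that there are at most $d^4$ blocks. Suppose that the current transcript is regular, that $B$ has not been hit, and that sample $i$ is about to be opened.

Given the population and the transcript, the sample belongs to $B$ with probability at most
$$\frac{m_B\mathbf 1_{\alpha_B\in A_i}}{|A_i|-T}=(1+o(1))\,w_Bf_i(\alpha_B).$$
By Lemma 18 and (6), the conditional density of $\alpha_B$ given the transcript and the other block labels, relative to the uniform law, is at most $(1+o(1))/(1-\bar\varphi_{j(B)})$. This is $1+o(1)$ by (2) and (5). Since $f_i$ has mean one, the conditional probability of hitting $B$ at this opening is at most $2w_B$.

There are at most $(T/h)^{|\mathcal B|}$ ways to specify the openings at which the blocks are first hit. Apply the chain rule to each of them, and use $2w_BT/h\le\beta_{j(B)}$. ∎

Let $I$ be the set of indices of the blocks hit during the run. Averaging Lemma 20 over the independent variables $\xi_j$, which have mean one, gives
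$$\Pr[\mathcal G,\ J\subseteq I]\le\beta_J\qquad(J\subseteq[r]).$$
Let $\mathcal G'$ be the event that $\mathcal G$ holds, no two blocks with the same index are hit, $|I|\le\ell$, and $\operatorname{Err}(I)\le2^{-D/6}$. Lemmas 14, 19 and 20, together with (2), yield
$$1-\Pr(\mathcal G')\le o(1)+\frac12\sum_j\beta_j^2+\frac{\Lambda^{\ell+1}}{(\ell+1)!}+e^{2\Lambda}2^{-D/6}=o(1).\tag{7}$$
Here we used $\Lambda^{\ell+1}/(\ell+1)!\le(e/20)^{D/5}$.

#### B.3.3 Comparison of the two likelihoods

**Proof of Proposition 17.** In a final transcript, replace the name of each recorded block by its index. These reduced transcripts make sense in both experiments and determine the output of the algorithm.

Fix a reduced transcript $\tau$ that can occur in (P) on the event $\mathcal G'$. Each $j\in I$ appears with a single label $a_j^*$, say $\nu_j$ times. Put
$$c_1(\tau)=c(\tau)\prod_{j\in I}\frac{m_j^{\nu_j}\big(1-\varphi_j(a_j^*)\big)}N.$$

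In (P), there are $\xi_j$ choices for the block hit with index $j\in I$. We apply Lemma 18 and (6), and average over the independent block labels. Dropping the restriction on the number of blocks can only increase the resulting expression. Therefore
$$\Pr\nolimits_{\mathrm P}(\tau,\mathcal G')\le(1+o(1))\,c_1(\tau)\,\mathbb E\Big[\prod_{j\in I}\xi_j(1-\bar\varphi_j)^{\xi_j-1}\prod_{j\notin I}(1-\bar\varphi_j)^{\xi_j}\Big].$$
For $\xi\sim\operatorname{Poi}(1)$, both $\mathbb Ez^\xi$ and $\mathbb E[\xi z^{\xi-1}]$ equal $e^{z-1}$. Hence
$$\Pr\nolimits_{\mathrm P}(\tau,\mathcal G')\le(1+o(1))\,c_1(\tau)\,e^{-\sum_j\bar\varphi_j}.\tag{8}$$

Now consider (Y). The term $J=\emptyset$ in $\operatorname{Err}(I)<1$ shows that the vectors $v_j$, $j\in I$, are linearly independent. The conditions $\phi(v_j)=a_j^*$ for $j\in I$ thus have probability $N^{-|I|}$. Write $\mathbb E^*$ for expectation given these conditions. Lemma 18 and (6) give
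$$\Pr\nolimits_{\mathrm Y}(\tau)=(1+o(1))\,c_1(\tau)\,\mathbb E^*\prod_{j\notin I}\big(1-\varphi_j(\phi(v_j))\big).\tag{9}$$

Let $J$ be disjoint from $I$. Choose $J_0\subseteq J$ so that the vectors indexed by $I\cup J_0$ form a basis of the span of those indexed by $I\cup J$. Under $\mathbb E^*$, the labels $\phi(v_j)$, $j\in J_0$, are independent and uniform. Moreover $|J\setminus J_0|=\operatorname{def}(I\cup J)$.

If this deficiency is zero, then $\mathbb E^*\prod_J\varphi_j(\phi(v_j))=\prod_J\bar\varphi_j$. Otherwise, by (5), both quantities lie between $0$ and $\beta_Jh^{\operatorname{def}(I\cup J)}$.

Since $\ell$ is odd, the Bonferroni inequalities at orders $\ell$ and $\ell+1$ give
$$\begin{aligned}\mathbb E^*\prod_{j\notin I}\big(1-\varphi_j(\phi(v_j))\big)&\ge\sum_{J\cap I=\emptyset,\ |J|\le\ell}(-1)^{|J|}\prod_{j\in J}\bar\varphi_j-\operatorname{Err}(I)\\&\ge\prod_{j\notin I}(1-\bar\varphi_j)-\frac{\Lambda^{\ell+1}}{(\ell+1)!}-2^{-D/6}.\end{aligned}$$
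By (2) and (5), the product is at least $(1-o(1))e^{-\sum_j\bar\varphi_j}$, and $e^{-\sum_j\bar\varphi_j}\ge e^{-D/100}$. The two subtracted terms are $o(e^{-D/100})$. Comparing (8) and (9), we obtain, uniformly in $\tau$,
$$\Pr\nolimits_{\mathrm Y}(\tau)\ge(1-o(1))\Pr\nolimits_{\mathrm P}(\tau,\mathcal G').$$
By (7), the laws of the reduced transcript in (Y) and (P) are at total variation distance $o(1)$. The acceptance probabilities therefore differ by $o(1)$. ∎
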